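# Absence of Power-Law Phase Separation in Random Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square-lattice random-bond Ising model after a quench from infinite to low temperature. For conserved (spin-exchange) kinetics, we prove that the excess free energy does not decay as any power of time, however weak the disorder. The variable growth exponent derived from logarithmic barriers therefore cannot be asymptotic. The same statement for nonconserved kinetics is obtained on the way. The proof constructs droplets whose barriers exceed every multiple of the logarithm of their size, and shows that the chemical potential of the conserved system stays too small to dissolve them.

When a binary mixture is cooled suddenly into its two-phase region, it breaks up into domains whose size $R(t)$ increases with time. Without disorder one expects $R\sim t^\theta$, with $\theta=1/2$ for a nonconserved order parameter and $\theta=1/3$ for a conserved one [1].

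Random exchange couplings pin the domain walls. Huse and Henley [2] argued that the barriers grow as a power of $R$, which makes growth logarithmic in time. Paul, Puri and Rieger [3] found their Monte Carlo data better described by barriers $\epsilon\ln R$, where $\epsilon$ is the disorder amplitude. They deduced
$$\theta=(2+\epsilon/T)^{-1}\ \text{(nonconserved)},\qquad \theta=(3+\epsilon/T)^{-1}\ \text{(conserved)},\tag{1}$$
and later supported the conserved law by simulation [4]. Longer nonconserved simulations show a crossover to slower growth [5], but cannot decide the asymptotics.

The closest rigorous work is by Wouts [6]. He used rare trapped droplets to bound the equilibrium spin-flip autocorrelation below by a power of time. Those traps have logarithmic barriers and are compatible with (1). We know of no theorem on the effect of bond disorder on conserved coarsening. In this letter we prove that no positive exponent is asymptotically correct.

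The Hamiltonian is $H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$ on the $N\times N$ torus. The couplings are independent, with a common atomless law whose support is bounded and has minimum $J_->0$. This includes the uniform laws on $[1-\epsilon/2,1+\epsilon/2]$ of [3], for $0<\epsilon<2$. Let $\mu$ be the Gibbs measure at $\beta=1/T$, and let $\mathbb E$ denote the disorder average.

The spins start independent and symmetric. In Kawasaki kinetics, the spins on each bond $e$ are exchanged at rate $c_e=(1+e^{\beta\Delta H})^{-1}$. In Glauber kinetics, single spins flip at the analogous heat-bath rate. If $\nu_t$ is the law at time $t$, the excess free energy per site, in units of $T$, is
$$F(t)=\limsup_{N\to\infty}N^{-2}\,\mathbb E\sum_\sigma\nu_t(\sigma)\ln\frac{\nu_t(\sigma)}{\mu(\sigma)}.$$
In the scaling picture this excess resides in the walls. As in the work of Kohn and Otto [7], we therefore measure the domain size by $R=1/F$.

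**Theorem.** *There is $T_0>0$, depending on the coupling law, such that the following holds for $T<T_0$ and for both kinetics. For all $\theta>0$ and $A>1$, and all sufficiently large $t$,*
$$F(t)\le t^{-\theta}\quad\Longrightarrow\quad F(t^A)>t^{-3}.$$
*Consequently $\limsup_{t\to\infty}t^\theta F(t)=\infty$ for every $\theta>0$, and $\liminf_{t\to\infty}\ln R(t)/\ln t=0$.*

The consequence follows by taking $A>3/\theta$. We first construct stable droplets and then treat the nonconserved case. The conserved case comes last. It is the main difficulty, because spin exchange does not preserve the ordering of configurations.

We use the following standard low-temperature facts [8], all uniform in the couplings. Paths and clusters are nearest-neighbour. A contour that ends on the boundary of a domain is called a *line*.

- **(F1)** With plus boundary condition, a given site lies on a minus path of diameter at least $n$ with probability at most $e^{-2n}$. Two such measures differ on a set $V$ by at most $|V|e^{-n}$ if both domains contain the $n$-neighbourhood of $V$. The cluster expansion converges.
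- **(F2)** In a square of side $n$ with any boundary condition, the lines have total length at most $Cn$, except with probability $e^{-n}$. A closed contour of diameter at least $r$ occurs with probability at most $n^2e^{-2r}$.
- **(F3)** Heat-bath dynamics in that square has spectral gap at least $e^{-Cn}$, for every boundary condition and field.

Give the dual edge crossing $e$ the weight $t_e=e^{-2\beta J_e}$. For a set $G$ of dual edges, let $Z_G(Y)$ be the total weight of the subsets whose vertices of odd degree form $Y$. The ratio $C_G(Y)=Z_G(Y)/Z_G(\emptyset)$ is an Ising correlation. By the Griffiths inequalities it increases with $G$ and with the weights, and $C_G(Y\triangle Y')\ge C_G(Y)C_G(Y')$. Thus $d_G(x,y)=-\ln C_G(\{x,y\})$ obeys the triangle inequality. Its whole-plane limit $d(x,y)$ is comparable to $|x-y|$.

We trace contours along the boundaries of minus clusters. Tracing a trail $\gamma$ reveals a set $\Delta(\gamma)$ of edges incident to it. The random-line representation [9] reads
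$$C_G(\{x,y\})=\sum_{\gamma:x\to y}q_G(\gamma),\qquad q_G(\gamma)=\frac{Z_{G\setminus\Delta(\gamma)}(\emptyset)}{Z_G(\emptyset)}\prod_{e\in\gamma}t_e,\tag{2}$$
with $q_G(\gamma)\le q_{G'}(\gamma)$ whenever $\gamma\subset G'\subset G$. Consider the weighted subsets of $G$ with odd set $Y$. Summing over one piece at a time bounds the probability that their lines consist of $m$ successive pieces in $G'$, with prescribed ends $x_j,y_j$, by
$$C^m\exp\Big(-\sum_jd_{G'}(x_j,y_j)\Big)\Big/C_G(Y).\tag{3}$$

**Lemma 1.** *There is a deterministic norm $\tau$, with $\tau(x)\le\sqrt2\,\tau(y)$ whenever $|x|=|y|$, such that for every $\eta>0$ and discs $B$ of radius $r\to\infty$:*

*(a) with probability tending to one, $|d(x,y)-\tau(y-x)|\le\eta r$ for all $x,y\in B$;*

*(b) except with probability $e^{-cr^2}$, $d_B(x,y)\le\tau(y-x)+\eta r$ for all $x,y\in B$.*

*Proof.* The subadditive ergodic theorem and the Lipschitz bound on $d$ give $\tau$ and (a). Invariance under quarter turns gives the factor $\sqrt2$.

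For (b), first move $x$ and $y$ slightly inwards. Join them through any of $cr$ disjoint parallel tubes of large fixed width, at a connection cost below $\eta r/2$. The cost of a tube is at most a sum of bounded, finitely dependent block costs, whose mean can be made arbitrarily close to $\tau(y-x)$ per unit length. The tubes therefore fail independently, each with probability at most $e^{-cr}$. ∎

The next lemma produces a free-energy gain $D$ with probability $e^{-o(D)}$. Changing the disorder law in a tube is an idea from [10]. To avoid any assumption on the curvature of $\tau$, we use the familiar fact that a curve of bounded length is nearly straight at most scales.

**Lemma 2.** *For every $\kappa>0$ there is $b\ge1$ with the following property for large $D$. Let $G$ be the $b$-neighbourhood of a segment of length $bD$. With probability at least $e^{-\kappa D}$, the segment has points $y',y''$, rounded to the dual lattice, with $d_G(y',y'')\le\tau(y''-y')-D$.*

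*Proof.* Fix a large integer $k$ and let $|x|=n\to\infty$. Trails longer than $L=Cn$ contribute less than half of the whole-plane sum (2) from $0$ to $x$. Parametrize a shorter trail by $[0,L]$, keeping it at rest after its end. Let $\dot\gamma_j$ be its velocity averaged over blocks of $k^j$ steps.

The differences $\dot\gamma_j-\dot\gamma_{j+1}$ are orthogonal. Hence some $1\le j\le k^2$ has $\|\dot\gamma_j-\dot\gamma_{j+1}\|_1\le L/k$. Put $W=k^j$. In the $i$th block of $kW$ steps, the trail stays within a distance $\delta_i\le CkW$ of its chord, where $\sum_i\delta_i\le3L/k$.

Record the block ends and the $\delta_i$ to precision $W$. This places $\Delta(\gamma)$ in one of at most $\exp[Cn\ln k/(kW)]$ deterministic sets, each with at most $CWn$ edges.

Choose $s>0$ with $\mathbb P(J\le J_-+2s)<1/40$. By counting trails, with probability tending to one every trail from $0$ with at least $n/2$ edges has mean coupling at least $J_-+s$. Combine this with Lemma 1(a) and (2), and apply the pigeonhole principle. We obtain deterministic $W$ and $G$, with $|G|\le CWn$, such that with probability at least $\exp[-Cn\ln k/(kW)]$ the trail property holds and
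$$d_G(0,x)\le\tau(x)+Cn\ln k/(kW).$$

Put $\delta=1/(W\sqrt k)$. Independently with probability $\delta$, replace each coupling in $G$ by a sample conditioned on $J\le J_-+s/2$. For each trail, $\ln\prod t_e$ rises by at least $\beta s\delta|\gamma|$ in expectation. By the cluster expansion, the logarithm of the other factor in (2) changes by at most $\delta|\gamma|$ in expectation.

For $\beta s\ge3$, Jensen's inequality shows that $d_G(0,x)$ falls by at least $\delta n$ on average. It cannot fall by more than $Cn$, so it falls by $\delta n/2$ with probability at least $c\delta$. The density of the new coupling law has second moment at most $(1+C\delta^2)^{|G|}\le e^{C\delta n/\sqrt k}$. For large $k$, Cauchy–Schwarz therefore gives, under the original law,
$$\mathbb P\big(d_G(0,x)\le\tau(x)-\delta n/4\big)\ge\exp(-C\delta n\ln k/\sqrt k).$$

Here $C$ is independent of $k$, and $\delta$ is bounded below in terms of $k$. All estimates are uniform in the direction of $x$. Fix $k$ and then $n$ large, and place $\lceil5D/(\delta n)\rceil$ translates of this event along the segment. They are increasing in the weights, so Harris's inequality and the triangle inequality complete the proof. ∎

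We can now construct the droplets. Let $\mu_Q$ be the Gibbs measure on $Q=[-2\ell,2\ell]^2$ with minus boundary condition.

**Proposition 3.** *Fix $K\ge3$. For large $\ell$, outside a disorder event of probability $\ell^{-K}$, there is a set $\mathcal D$ of configurations such that under $\mu_Q(\cdot\,|\,\mathcal D)$:*

*(i) the configurations that can leave $\mathcal D$ by one flip have probability at most $C\ell^{2-K}$;*

*(ii) each site of $[-\ell,\ell]^2$ lies on a minus path of diameter at least $n$ with probability at most $e^{-2n}+e^{-\ell/2}$.*

*Proof.* Let $\mathcal C$ be the minus cluster of the exterior. For an obstacle $S\subset Q$, put $\mathcal D_S=\{\mathcal C\cap S=\emptyset\}$. We shrink $S$ wherever $\mathcal C$ presses on it, and show that this must stop early.

*Association.* Given $\mathcal D_S$, the cluster $\mathcal C$ is positively associated. The argument is that of van den Berg, Häggström and Kahn [11]. Let $\mathcal K$ be the union of the minus clusters meeting $S$, and resample $\mathcal C$ and $\mathcal K$ alternately. By the FKG inequality, each is associated given the other and stochastically decreasing in it. The resulting ergodic chain thus preserves association. In particular, $\mu_Q(x\in\mathcal C\,|\,\mathcal D_S)$ increases as $S$ shrinks.

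*Exploration.* Set $w=K\ln\ell$ and $D=C_1w$, with $C_1$ large. Choose $\kappa$ with $\kappa D\le\frac12\ln\ell$, and take $b$ from Lemma 2. Put
$$r_1=bD,\qquad r_2=200r_1^2/w,\qquad r_3=C_2r_2,\qquad r_4=r_3^2/w,$$
with $C_2$ large. All these lengths are constant multiples of $\ln\ell$. Initially $S$ is a union of discs of radius $2r_4$, called *gates*. Their centres fill a grid of spacing $5r_4$, and they stay at distance $r_4$ from the exterior. Making the boundary layer plus shows that $\mu_Q(\mathcal D_S)\ge e^{-C\ell}$.

Call a bond *hidden* if it is farther than $w$ from $Q\setminus S$. Changing one hidden coupling multiplies the weights of all values of $\mathcal C$ allowed by $\mathcal D_S$ by the same factor, up to a relative error $Ce^{-w}$, by (F1). Setting all hidden couplings to $J_-$ therefore changes conditional probabilities for $\mathcal C$ by a factor of at most two. We take all decisions with these modified couplings, so the hidden couplings remain independent with their original law.

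Suppose a site $x$ within distance $w$ of $S$ has modified conditional probability at least $\ell^{-K}$ of lying in $\mathcal C$. Mark the first such site and delete the disc $B(x,2w)$ from $S$. If $x$ is within $r_4$ of the centre of its gate, delete the whole gate instead. We call this an *opening*. Repeat until no such site remains.

At an opening, let $S$ and $S'$ be the obstacles before and after. By association, any two marks $p,q$ satisfy
$$\mu_Q(p,q\in\mathcal C\,|\,\mathcal D_S)\ge\ell^{-2K}/4.\tag{4}$$

*A hidden chord.* Let $x_0$ be the mark causing the opening, and let $\mathbf n$ be the unit vector from $x_0$ towards the centre. Inside $B(x_0,r_3)$, all marks and all deleted sites satisfy $(y-x_0)\cdot\mathbf n\le4w$. Each mark inside the gate is within $2w$ of an earlier mark. Hence the convex hull of the marks in $B(x_0,r_2)$ has diameter at least $r_2-2w$, and it has a boundary point within $4w$ of $x_0$.

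Follow the boundary from that point for a length $r_2/2$. If we meet an edge of length at least $r_1$, let $p,q$ be its ends. Otherwise, cut the walk at vertices into at least $r_2/(8r_1)$ arcs of length between $2r_1$ and $3r_1$. One of them turns by at most $w/(3r_1)$, and we let $p,q$ be its ends.

In both cases $[p,q]$ contains a segment of length $r_1$ inside $B(x_0,3r_2/4)$, and the hull extends at most $w$ beyond the straight line $pq$ on its outer side. Shift this segment outwards by $5w$. Call the result $[y_1,y_2]$, with $y_1$ nearer $p$. Its $b$-neighbourhood is hidden. Given the past, it therefore has the property of Lemma 2 with probability at least $\ell^{-1/2}$. We then call the opening *lucky*.

Fix $\eta$ so that $\eta r_3$ is a sufficiently small multiple of $w$. Assume that Lemma 1(b), with error $\eta r_3$, holds in every disc of radius $r_3/2$ in $Q$. This fails with probability at most $\ell^2e^{-c\ln^2\ell}$.

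Let $G'$ consist of the dual edges of the gate within distance two of $Q\setminus S$. Call the opening *regular* if $d_{G'}(x,y)\ge\tau(y-x)-\eta r_3$ for all $x,y$. Regularity does not depend on hidden couplings.

*The gain.* We claim that a regular, lucky opening satisfies
$$\mu_Q(\mathcal D_{S'})\ge2\mu_Q(\mathcal D_S).\tag{5}$$
Let $\mathcal N$ be the event that all minus clusters other than $\mathcal C$ have diameter less than $w$. Given $\mathcal C$, it has probability at least $1/2$. Let $\Pi$ be the square of side $2r_3$ about $x_0$, and let $B=B(x_0,r_3/2)$.

On $\mathcal D_S\cap\mathcal N\cap\{p,q\in\mathcal C\}$, every line of $\Pi$ entering $B$ bounds $\mathcal C$, and so lies in $G'$. Moreover, a contour of $\mathcal C$ surrounds $[y_1,y_2]$ and separates it from $p$ and $q$. Thus either a closed contour in $\Pi$ has diameter at least $r_1$, or lines cross both $[p,y_1]$ and $[q,y_2]$. We show that this local event has probability at most $e^{-D/2}$ for every boundary condition on $\Pi$.

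By (F2), we may discard the closed contour and assume that a bounded number of lines enter $B$. Trace all lines from both ends until they first meet $B$. The unrevealed graph contains $B$, and its odd set consists of the tips. Apply (3), summing over the pairings of tips and over the crossing points. We bound the numerator by regularity. We bound the denominator below by the Griffiths inequalities and Lemma 1(b). There are two cases.

1. Two different lines make the crossings. Both pass within $2r_2$ of $x_0$. Their four tips lie on $\partial B$ and satisfy $(y-x_0)\cdot\mathbf n\le5w$, so two tips subtend an angle of at most $61^\circ$. In the denominator, join these two directly and the other two through $x_0$. Keep the remaining pairs. The factor $\sqrt2$ in Lemma 1 shows that this saves at least $\frac14r_3\min_{|x|=1}\tau(x)-Cr_2-w$, which exceeds $D$ for large $C_2$.

2. One line makes both crossings, at points $z_1,z_2$. In the denominator, replace the piece between them by the route $z_1,y',y'',z_2$, with $y',y''$ from Lemma 2. These four points lie in order within $O(w)$ of a straight line. The saving is at least $D-Cw$.

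The number of terms is a power of $\ln\ell$, so the bound $e^{-D/2}$ follows for large $C_1$.

Finally, any modification inside $\Pi$ of a configuration in $\mathcal D_S\cap\mathcal N$ lies in $\mathcal D_{S'}$. Indeed, a minus path from $\Pi$ to another gate has diameter greater than $w$, and would already have belonged to $\mathcal C$. Hence
$$\mu_Q(\mathcal D_S\cap\{p,q\in\mathcal C\})\le2e^{-D/2}\mu_Q(\mathcal D_{S'}).$$
Together with (4), this proves (5).

*Counting.* The probability $\mu_Q(\mathcal D_S)$ never decreases, so (5) can occur at most $C\ell$ times. Among the first $\ell^{7/4}$ regular openings, if there are that many, at least $\ell^{5/4}/2$ are lucky, except with probability $e^{-\ell}$. So there are fewer than $\ell^{7/4}$ regular openings.

An irregular opening requires the lower bound of Lemma 1(a) to fail within the gate's own edge set. These events are independent and have probability $o(1)$. Except with probability $e^{-\ell}$, only a fraction $o(1)$ of the gates is therefore opened.

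Take $\mathcal D=\mathcal D_S$ for the final obstacle. To leave $\mathcal D$ by one flip, either $\mathcal C$ comes within $w$ of $S$, or another minus cluster has diameter at least $w-2$. The stopping rule and (F1) give (i).

For (ii), the Peierls bound and $\mu_Q(\mathcal D)\ge e^{-C\ell}$ show that contours longer than $w$ have total length $O(\ell)$, except with conditional probability $e^{-\ell}$. The core of every unopened gate is enclosed by such a contour, whose interior avoids $\mathcal C$. Thus $\mathcal C$ meets only those grid squares that have no unopened gate or are crossed by a long contour. It follows that $|\mathcal C|=o(\ell^2)$.

Some square ring of radius between $3\ell/2$ and $2\ell$ then contains $o(\ell)$ sites of $\mathcal C$. Turning them plus preserves $\mathcal D$ and costs $e^{o(\ell)}$ in weight and multiplicity. If $\mathcal C$ met $[-\ell,\ell]^2$, this leaves a minus path of diameter at least $\ell/2-1$ outside the new $\mathcal C$. By (F1), $\mathcal C$ therefore meets $[-\ell,\ell]^2$ with conditional probability at most $e^{-\ell/2}$. A further use of (F1) gives (ii). ∎

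We next turn these droplets into an observable that records the local phase. Put
$$a=\ell^{-3},\qquad\lambda=\ell^{10},\qquad v=2\lceil5\ln\ell\rceil.$$
A site $x$ is *defective* if a minus path joins the boundary of $x+[-v,v]^2$ to $x+[-v/2,v/2]^2$. Let $m_x^*$ be the mean spin at $x$ with plus boundary condition on the larger square.

A *cell* $\Lambda$ is a square of side $\lambda$. Let $\mathcal G^+$ be the increasing event that at most a fraction $a$ of its sites are defective, and put $m_\Lambda^+=\lambda^{-2}\sum_{x\in\Lambda}(\sigma_x-m_x^*)$.

Run heat-bath dynamics on the concentric square $U_\Lambda$ of side $3\lambda$, with minus boundary condition and dimensionless field $-\ell^{-2}$. Kill it at an exponential time of mean $t_*$. Let $g^+(\sigma)$ be the probability, starting from $\sigma$, of remaining in $\mathcal G^+$ until killed. Spin reversal defines minus-type defects, $\mathcal G^-$ and $g^-$, and we put $m^-_\Lambda=\lambda^{-2}\sum_{x\in\Lambda}(\sigma_x+m_x^*)$.

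The function $g^+$ is increasing and vanishes off $\mathcal G^+$. Its generator equals $(g^+-1)/t_*$ on $\mathcal G^+$ and is nonnegative elsewhere. Monotonicity of the rates then gives
$$\mathcal Lg^+\ge-1/t_*\tag{6}$$
for the heat-bath generator $\mathcal L$ with any boundary condition and any field at least $-\ell^{-2}$. The field may depend on the configuration.

Below, the plus and minus *phases* on a square mean the corresponding Gibbs measures on the concentric square of three times the side.

**Lemma 4.** *Fix $M$, and let $t_*$ be any sufficiently large fixed power of $\ell$. In the plus phase on $U_\Lambda$, we have $g^+\ge1-1/\ell$ and $|m_\Lambda^+|\le a$, except with disorder-averaged probability $C\ell^{-M}$. Also, $\mathcal G^-$ has probability $o(1)$.*

*Proof.* Cover $\Lambda$ by translates of $Q$ centred on $\ell\mathbb Z^2$, and apply Proposition 3 with large $K$. The field changes their Gibbs measures by a bounded factor. In each square, run the stationary dynamics restricted to $\mathcal D$, using common clocks and independent initial samples.

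By (i), none of these chains attempts to leave $\mathcal D$ before time $\ell t_*$, except with probability $\ell^{-M-2}$. Until then they all lie below the chain on $U_\Lambda$ started from all plus.

Assign each site to the nearest centre. By (ii), the expected defective fraction is at most $a/2$. Each restricted chain depends on boundedly many others. By Hoeffding's inequality, the fraction exceeds $3a/4$ at a given time with probability at most $e^{-\ell}$. Summing over the polynomially many clock rings gives $g^+(\text{all plus})\ge1-C\ell^{-M-2}$.

Now run the zero-field dynamics with plus boundary condition from all plus. Compare it at each site with the dynamics in a square of side $O(M\ln\ell)$. By monotonicity, (F1) and (F3), it is within $\ell^{-M-2}$ of equilibrium after a time $\ell^{C(M)}$. For large $t_*$, (6) then shows that $1-g^+$ has mean at most $C\ell^{-M-2}$ in the plus phase.

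The cluster expansion bounds the centred $p$th moment of $m_\Lambda^+$ by $C_p\lambda^{-p}$, and its mean is $o(a)$. The last assertion follows from the Peierls bound. ∎

**Lemma 5.** *For large $N$, the law at time $t$ in a square of side $n$ is within disorder-averaged total variation distance $C(n^2F(t))^{1/4}+e^{-cn}+o_N(1)$ of a mixture of the two phases.*

*Proof.* Tile the torus with separated squares of side $n'\gg n$. By superadditivity of relative entropy and Pinsker's inequality, the law in each is within average distance $Cn'\sqrt{F(t)}+o_N(1)$ of a mixture of Gibbs measures.

Condition on the lines. By (F2), all but a fraction $Cn/n'$ of the positions of the smaller square are farther than $2n$ from the lines and the boundary. At those positions (F1) gives a pure phase. Use translation invariance of the disorder average and optimize $n'$. ∎

Suppose now that the theorem fails for some $\theta\le1$ and $A$. There are then arbitrarily large $t_1$ with
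$$F(t_1)\le t_1^{-\theta},\qquad F(t_2)\le t_1^{-3},\qquad t_2=t_1^A.$$
Put $k=\lceil2A/\theta\rceil$ and $M=3k+1$. Take $\ell=\lfloor t_1^\alpha\rfloor$ with $\alpha>0$ sufficiently small, then $t_*\ge t_1t_2$ as in Lemma 4, and then $N$ large. From now on, probabilities include the disorder, and exponents written $\ell^C$ depend only on $T$ and the coupling law.

By Lemmas 4 and 5, except with probability $C\ell^{-M}$, a given cell has a sign $s=s_\Lambda$ such that
$$g^s(\sigma_{t_1})\ge1-1/\ell,\qquad|m_\Lambda^s(\sigma_{t_1})|\le a.\tag{7}$$
It suffices to prove the following persistence property.

**(P)** *With probability tending to one, a given cell lies in $\mathcal G^{s_\Lambda}$ at time $t_2$.*

To see this, take two cells at distance of order $t_1^{5/4}$. At time $t_1$ each lies in exactly one of $\mathcal G^\pm$, with probability tending to one. Finite speed of propagation makes them asymptotically independent, and spin reversal makes the two signs equally likely.

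By (P), at time $t_2$ the first cell lies in $\mathcal G^+$ and the second in $\mathcal G^-$ with probability at least $1/4-o(1)$. But Lemma 5, with $n$ of order $t_1^{5/4}$, places both cells in a single phase at time $t_2$. That probability is therefore $o(1)$, a contradiction.

For Glauber kinetics, (6) makes $g^s(\sigma_t)+t/t_*$ a submartingale. Together with (7), this gives (P) and settles the nonconserved case.

We now consider Kawasaki kinetics, where (6) does not apply directly. We use entropy production to obtain local information, in the manner of [12]. Write $\phi_t^2=d\nu_t/d\mu$ and $I_e(t)=\mu(c_e(\nabla_e\phi_t)^2)$. The entropy decreases at a rate of at least $2\sum_eI_e$, so
$$\mathbb E\int_{t_1}^{t_2}I_e\,dt\le t_1^{-\theta}.\tag{8}$$

A *reservoir* $\mathcal R$ is the even sublattice of a square of side $\ell^{C_0}$, where $C_0$ is a large constant. Given all other spins, its spins are independent under $\mu$, with bounded local fields $h_y$. We measure its chemical potential by
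$$u=|\mathcal R|^{-1}\sum_{y\in\mathcal R}(\sigma_y-\tanh h_y).$$

Let $U\subset U_\Lambda$ be separated from $\mathcal R$, with all distances between them at most $CL$. Condition on the spins outside $U\cup\mathcal R$ and on the total spin in $U\cup\mathcal R$. Let $\pi$ be the resulting $\mu$-law on $U$. Let $\psi_t^2$ be the conditional mean of $\phi_t^2$, given also the spins in $U$. We need two properties of the heat-bath chain for $\pi$.

First, it is Ising dynamics in a configuration-dependent field $h$. Explicitly, $e^{2h}=e_j/e_{j+1}$, where $e_j$ is the elementary symmetric polynomial in the numbers $e^{2h_y}$, and the flip changes the reservoir's number of plus spins between $j$ and $j+1$.

In the field $h$, both values are modes of that number. The mean of a sum of independent Bernoulli variables lies within one of its modes [13]. Since $\tanh(h_y+h)-\tanh h_y$ is increasing and bi-Lipschitz in $\tanh h$, we obtain
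$$\tanh h=\vartheta(u)+O(|\mathcal R|^{-1}).\tag{9}$$
Here $\vartheta$ is increasing and bi-Lipschitz, with $\vartheta(0)=0$. Under a fixed conditioning, $u$ varies by at most $2|U|/|\mathcal R|$.

Second, its Dirichlet form $\mathcal E$ satisfies
$$\mathbb E\int_{t_1}^{t_2}\mu\big(\mathcal E(\psi_t)\big)\,dt\le\ell^CL^2t_1^{-\theta}.\tag{10}$$
Indeed, independent Bernoulli variables conditioned on their sum are stochastically increasing in that sum [13]. Reservoirs with $j$ and $j+1$ plus spins can thus be coupled to differ at one site. The triangle inequality in $L^2$ gives
$$\mu(\mathcal E(\psi))\le\sum_{x\in U,\,y\in\mathcal R}\mu\big((\nabla_{xy}\phi)^2\big),$$
where $\nabla_{xy}$ is the change under exchanging the spins at $x$ and $y$.

The moving-particle lemma of Quastel and Yau [14] states that, for $n$ independent Bernoulli variables with parameters bounded away from $0$ and $1$,
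$$E(\nabla_{1n}\phi)^2\le Cn\sum_iE(\nabla_{i,i+1}\phi)^2.$$
Apply it to a chain of mutually nonadjacent sites from $x$ to $y$, with steps of length at most three, conditioning on all other spins. Each short exchange is a bounded product of nearest-neighbour exchanges. Now (8) yields (10).

The next lemma is an equation of state, relating the excess magnetization of a cell to $u$. For $u\ge0$, put $\chi_-(u)=cu$ and $\chi_+(u)=\min(2,v^3u)$. Extend these by $\chi_\pm(-u)=-\chi_\mp(u)$.

**Lemma 6.** *There is a set $\mathcal V=\mathcal V(\Lambda,\mathcal R)$ with $\mathbb E\int_{t_1}^{t_2}\nu_t(\mathcal V)\,dt\le\ell^CL^2t_1^{-\theta}$ and the following property. Outside $\mathcal V$, for either sign $s$, if the defective fraction of type $s$ is at most $2a$, then*
$$\chi_-(u)-Ca\le m_\Lambda^s\le\chi_+(u)+Ca.\tag{11}$$

*Proof.* By symmetry take $s=+$. Split $\Lambda$ into the cosets of $(2v+2)\mathbb Z^2$. For one coset, let $U$ be the union of the nonadjacent squares $x+[-v,v]^2$. Let $\mathbf 1_x$ indicate that $x$ is defective.

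Consider one square in equilibrium in a constant field satisfying (9). If $x$ is not defective, conditioning on the minus cluster of the square's boundary leaves a domain around $x$ with plus boundary condition. At zero field its mean spin at $x$ is within $a$ of $m_x^*$, by (F1).

The field shifts this mean in its own direction. The shift is at least $c|\tanh h|$ by the FKG inequality, and at most $Cv^2|\tanh h|$. Hence
$$E(\sigma_x-m_x^*+4\cdot\mathbf 1_x)\ge\chi_-(u)-Ca,\qquad E(\sigma_x-m_x^*-4\cdot\mathbf 1_x)\le\chi_+(u)+Ca.$$
Let $\mathcal B$ be the event that the empirical average over the coset violates one of these bounds, with a larger constant $C$.

Run the chain for $\pi$ from any state for a time $2s_0=\ell^C$. Couple it to a constant-field chain whose $\tanh h$ is within $O(|U|/|\mathcal R|)$ of all the values in (9), and for which $|h|=O(\ln\ell)$. By (F3), each square of the constant-field chain is within $a$ of equilibrium at that time.

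A disagreement between the chains in a square requires an event of probability at most $Cs_0v^2|U|/|\mathcal R|$, depending only on that square's updates. For large $C_0$ this is at most $a$. Hoeffding's inequality gives $P_{2s_0}(\sigma,\mathcal B)\le e^{-\ell}$ for every $\sigma$, where $P$ is the semigroup for $\pi$.

By reversibility, $\|\mathbf 1_{\mathcal B}P_{s_0}\|^2=\|\mathbf 1_{\mathcal B}P_{2s_0}\mathbf 1_{\mathcal B}\|\le e^{-\ell}$. The spectral theorem gives $\|\psi-P_{s_0}\psi\|^2\le s_0\mathcal E(\psi)$. Therefore
$$\pi(\psi^2\mathbf 1_{\mathcal B})\le2s_0\mathcal E(\psi)+2e^{-\ell}\pi(\psi^2).$$
Integrate using (10), and let $\mathcal V$ be the union of these events over cosets and signs. Averaging over cosets gives (11). ∎

Let $\mathcal O^s$ be the set where the defective fraction of type $s$ is at most $2a$ and $|m_\Lambda^s|\le\ell^{-5/2}$. Let $X_t^s$ be the sum of the increments of $g^s$ over those jumps in $(t_1,t]$ that both start and end in $\mathcal O^s$.

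**Lemma 7.** *Each of the following holds except with probability $C\ell^{-M}$.*

*(a) For a given square of side $L\ge\lambda$, the magnetization per site changes by at most $a$ over every time interval of length at most $L^2$ in $[t_1,t_2]$.*

*(b) For a given cell, $|X_t^\pm|\le1/2$ throughout $[t_1,t_2]$.*

*Proof.* We use the forward–backward martingale decomposition of Lyons and Zheng [15]. Let $X$ sum a function $\omega_e(\sigma)=-\omega_e(\sigma^e)$ over jumps, and put $\rho_e=\phi_t(\sigma^e)/\phi_t(\sigma)$. The time-reversed process has rates $c_e\rho_e^2$. Compensating $X$ in both directions gives
$$2(X_t-X_{t'})=\Delta M+\Delta\widehat M+\int_{t'}^t\sum_ec_e\omega_e(1-\rho_e^2)\,dt''.\tag{12}$$
Here $M$ and $\widehat M$ are forward and backward martingales, each with quadratic variation equal to the sum of $\omega^2$ over jumps.

For (a), let $X$ be the spin current through the boundary of the square. Put $\mathcal I=\int_{t_1}^{t_2}\sum c_e(\rho_e-1)^2dt$, summed over the boundary bonds. By (8), its mean is at most $4Lt_1^{-\theta}$. On every interval of length at most $L^2$, the integral in (12) is at most $C(\sqrt{L^3\mathcal I}+\mathcal I)$. This is below $aL^2$ except with probability $Ca^{-2}t_1^{-\theta}$.

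Cover $[t_1,t_2]$ by at most $t_2$ overlapping windows of length $2L^2$. In each window, the Burkholder–Davis–Gundy inequality bounds the $p$th moments of the martingale oscillations by $C_pL^{3p/2}$. Since $L^{-1/2}/a\le\ell^{-2}$, a large $p$ completes (a).

For (b), write $g=g^+$ and $\Gamma=\sum_x(\nabla_xg)^2$, where $\nabla_x$ denotes the change under one flip. Take $U=U_\Lambda$ and a reservoir within distance $\ell^C$.

On $\mathcal O^+\setminus\mathcal V$, (11) gives $|u|\le C\ell^{-5/2}$. By (9), the entire chain for the corresponding $\pi$ has $|h|\le\ell^{-2}$. Its rates are bounded below, and (6) applies. Thus
$$\mathcal E(\psi^2g,g)=-\pi(\psi^2g\,\mathcal Lg)\le\pi(\psi^2)/t_*.$$
For each flip, let $\langle\psi^2\rangle$ denote the mean of $\psi^2$ at its two ends. Since $0\le g\le1$,
$$\nabla(\psi^2g)\nabla g\ge\tfrac12\langle\psi^2\rangle(\nabla g)^2-2(\nabla\psi)^2.$$
Hence $\pi(\psi^2\Gamma)\le C\mathcal E(\psi)+C\pi(\psi^2)/t_*$. With (10) and Lemma 6, this gives
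$$\mathbb E\int_{t_1}^{t_2}\nu_t(\Gamma\mathbf 1_{\mathcal O^+})\,dt\le\ell^Ct_1^{-\theta}.$$

An exchange is two flips, so $(\nabla_eg)^2\le2\Gamma(\sigma)+2\Gamma(\sigma^e)$. Also $\phi(\sigma)^2\le2\phi(\sigma^e)^2+2(\nabla_e\phi)^2$. Using (8), the expected quadratic variation $V$ of $X^+$ is therefore at most $\ell^Ct_1^{-\theta}$.

Doob's inequality bounds the expected martingale suprema in (12) by $C\sqrt V$. Cauchy–Schwarz bounds the expected absolute integral by $C(V\lambda^2t_1^{-\theta})^{1/2}$. This proves (b) for small $\alpha$, and the minus case is symmetric. ∎

It remains to keep the cells inside $\mathcal O^s$. A large chemical potential needs a source of magnetization, and cells that keep their phase cannot supply one. We make this precise across a bounded number of scales.

Partition space into nested boxes of sides
$$L_j=\lambda\lceil t_1^{\theta/4}\rceil^j,\qquad0\le j\le k.$$
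The boxes of level zero are cells, and $L_k^2\ge t_2$. Give each box of level $j\ge1$ a reservoir at distance between $3\lambda$ and $CL_j$ from it. Let $m_B$ be the average of $m_\Lambda^{s_\Lambda}$ over the cells of $B$, choosing $s_\Lambda$ arbitrarily if (7) fails.

Let $B'$ be the parent of $B$. A time is *quiet* for $B$ if $\mathcal V(\Lambda,\mathcal R_{B'})$ occurs for at most a fraction $a$ of the cells of $B$, and for at most a fraction $a$ of the cells of $B'$. A box $B$ of level $j$ is *good* if:

1. It satisfies Lemma 7(a).
2. For $j<k$, its non-quiet times in $[t_1,t_2]$ have total length less than $L_j^2$.
3. For $j=0$, it satisfies (7) and Lemma 7(b). For $j\ge1$, at most a fraction $a$ of its cells belong to a bad box of lower level.

By Lemma 6 and Markov's inequality, condition 2 fails with probability at most
$$\ell^C(L_{j+1}/L_j)^2t_1^{-\theta}\le\ell^{-M}.$$
Let $p_j$ be the largest probability, over cells, of belonging to a bad box of level at most $j$. Then $p_0\le C\ell^{-M}$ and $p_j\le(1+1/a)p_{j-1}+C\ell^{-M}$. Thus $p_k=O(\ell^{3k-M})\to0$.

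Call a cell *protected* if all boxes containing it are good. Within one top-level box, suppose that $\zeta\le t_2$ is the first time at which a protected cell leaves $\mathcal G^{s_\Lambda}$. We claim that every level-$j$ box $B$ in it that contains a protected cell satisfies
$$|m_B(t)|\le a_j:=6v^{5(k-j)}a\qquad(t_1\le t<\zeta).\tag{13}$$

Such a box and all its ancestors are good, so at most a fraction $a$ of its cells are unprotected. By (7), $|m_B(t_1)|\le5a$. Condition 1 then proves (13) for $t\le t_1+L_j^2$. In particular, it proves the case $j=k$.

Proceed downwards in $j$. At a quiet time before $\zeta$, average (11) over $B$ and over $B'$, using their common reservoir. The exceptional cells contribute $O(a)$. The average over $B'$ gives $|u|\le Ca_{j+1}$. The average over $B$ then gives $|m_B|\le v^4a_{j+1}$.

By condition 2, every time between $t_1+L_j^2$ and $\zeta$ has a quiet time in the preceding interval of length $L_j^2$. Condition 1 now gives $|m_B(t)|\le v^4a_{j+1}+a\le a_j$, which proves (13).

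For large $\ell$ we have $a_0\le\frac12\ell^{-5/2}$. One exchange changes the defective fraction and $m_\Lambda^s$ by less than $a$. The cell that leaves $\mathcal G^s$ at time $\zeta$ therefore lies in $\mathcal O^s$ throughout $[t_1,\zeta]$, including the last instant. By (7) and Lemma 7(b),
$$g^s(\sigma_\zeta)=g^s(\sigma_{t_1})+X_\zeta^s\ge\tfrac12-1/\ell>0.$$
This contradicts $g^s=0$ outside $\mathcal G^s$. Protected cells thus keep their phase until $t_2$. This proves (P) for Kawasaki kinetics, and with it the theorem. ∎

To summarize, once the excess free energy of the planar random-bond model is polynomially small, the domain pattern stays frozen for any polynomial time. Neither exponent in (1) can describe asymptotic growth, and no other positive exponent can replace it. Conservation does not restore a power law, in qualitative agreement with Huse and Henley.

We have not proved their logarithmic law. The theorem concerns the length $1/F$, and it gives subpolynomial growth along a sequence of times, not at every time. It also leaves open three dimensions, temperatures near $T_c$, and couplings that reach zero.
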